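\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}_{2}}
\newcommand{\Pl}{{\mathbb P}^{1}}

\begin{document}

\title{Surfaces with $p_{g}=q=2$, root systems and ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a surface $S$ with $p_{g}=q=2$, surjective Albanese map and finite
Green--Lazarsfeld set, we show that the anti-invariant cohomology of the
fibers of $S\times S\rightarrow{\rm Alb}(S)$ has finite monodromy. If
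$K_{S}^{2}=8$, the ramification curve is smooth and the branch curve is not
symmetric, this produces an irreducible root system. Its rank bounds the
Albanese degree, and in type $A$ it defines a ball quotient with Euler number
$6$ and forces $S$ to be rigid.
\end{abstract}

\begin{center}{\bf INTRODUCTION}\end{center}

Minimal surfaces of general type with $p_{g}=q\geq 3$ are classified, and those
with $p_{g}=q=2$ are not. Catanese expected that, in the absence of irrational
pencils, they would all be double covers of principally polarized Abelian
surfaces. Zucconi \cite{Zu} began the study of those which do have such a
pencil, by means of the locus
$V^{1}(S)=\{\eta\in{\rm Pic}^{0}(S)\mid h^{1}(S,\eta)>0\}$; see \cite{Pe} and
\cite{PP} for additions and corrections to his list.

Chen and Hacon \cite{CH} found a counterexample to Catanese's conjecture, and
several other families followed, cf.\ \cite{AC}. The cases $K_{S}^{2}\leq 6$ are
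settled in \cite{CMP} and \cite{DJZ}. For $K_{S}^{2}=8$ there are the surfaces
isogenous to a product and the rigid surfaces of \cite{PRR}, and it is proved in
\cite{DJZ} that $V^{1}(S)\neq\{0\}$.

This paper is about the case $K_{S}^{2}=8$. Throughout, $S$ is a minimal complex
surface of general type with $p_{g}=q=2$ whose Albanese map
$\alpha:S\rightarrow A$ is surjective, of degree $d$. When $V^{1}(S)$ is finite,
for instance when $S$ has no irrational pencil, we put
$$
k_{\eta}=h^{0}(S,\Omega^{1}_{S}\otimes\eta),\qquad
z=\sum_{\eta\neq 0}\binom{k_{\eta}+1}{2}.
$$
We study the surfaces
$$
X_{a}=\{(x,y)\in S\times S\mid \alpha(x)+\alpha(y)=a\},\qquad a\in A,
$$
with the involution $\sigma(x,y)=(y,x)$. A superscript $-$ denotes the
$\sigma$-anti-invariant part. The first result holds for every value of
$K_{S}^{2}$.\medskip

\noindent{\bf Theorem [1]} {\it Assume that $V^{1}(S)$ is finite. Then the
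Hodge structure $H^{2}(X_{a})^{-}$ of the smooth fibers has $h^{2,0}=z+1$, is
locally constant in $a$, and has finite monodromy. The anti-invariant vanishing
cycles lie in a negative definite subspace of type $(1,1)$ and of dimension
$(8-K_{S}^{2})(d-1)+2z$.}\medskip

The closest earlier result is due to Kr\"amer \cite{Kr}, who found the lattice
$E_{6}$ in the cohomology of the intersection of two translates of the theta
divisor of an Abelian fourfold.

Let $R\in|K_{S}|$ be the ramification divisor of $\alpha$. We call the branch
curve $\alpha(R)$ {\it symmetric} if it is invariant under some involution
$x\mapsto a-x$ of $A$.\medskip

\noindent{\bf Theorem [2]} {\it Assume that $K_{S}^{2}=8$, that $R$ is smooth
and that $\alpha(R)$ is not symmetric. Then $V^{1}(S)$ is finite, and the
anti-invariant vanishing cycles form an irreducible root system $\Phi$ of type
$A$, $D$ or $E$ and of rank $\rho\leq 2z$. Moreover
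$$
5\leq d-1+z\leq\frac{3}{8}\rho(\rho+2).
$$
In particular $z\geq 2$ and $d\leq(3z^{2}+z+2)/2$.}\medskip

The discriminant of the family $X_{a}$ is governed by the curve which Recillas
\cite{Re} associates with a pencil of degree $4$. The upper bound comes from the
Hodge index theorem on an auxiliary cover, a method which Kulikov \cite{Ku} used
for Chisini's conjecture. When the Weyl group is a symmetric group, the cover
which it defines lies on the Bogomolov--Miyaoka--Yau line:\medskip

\noindent{\bf Theorem [3]} {\it Let $S$ be as in theorem [2]. If $\Phi$ has type
$A$, then there is a smooth compact ball quotient $T$ with $K_{T}^{2}=18$ and
$c_{2}(T)=6$ which is a finite cover of $A$ of degree $\rho+1$, and $S$ is rigid.
The type is always $A$ if $d$ is odd, $d>21$ and $H_{1}(S,\Z)$ has no
$2$-torsion.}\medskip

These results fall short of a classification. Theorems [2] and [3] say nothing
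when $R$ is singular or the branch curve is symmetric. They are obstructions: we
know no surface which satisfies their hypotheses, but we have not been able to
exclude either the ball quotients $T$ or, for even $d$, the type $D$.

\section{Proof of theorem [1]}

In this section $V^{1}(S)$ is finite. We write $e=c_{2}(S)=12-K_{S}^{2}$,
$N=d-1+z$, and $\mu:S\times S\rightarrow A$ for the map with fibers $X_{a}$. The
two projections are $p_{1}$ and $p_{2}$.

\begin{lemma}\label{fourier}
We have $R\alpha_{*}\cO_{S}=\cO_{A}\oplus\cE$, where the Fourier--Mukai
transform of $\cE$ is $L\otimes\cI_{Z}[-2]$, $L$ is ample with $\chi(L)=N$, and
$Z$ is finite of length $z$. Moreover $(\alpha_{*}K_{S})^{2}=8N$. If $\eta\neq0$,
then $h^{0}(K_{S}\otimes\eta)=k_{\eta}+1$ and the map
$$\omega\wedge:H^{0}(\Omega^{1}_{S}\otimes\eta)\rightarrow H^{0}(K_{S}\otimes\eta)$$
is injective for every nonzero $\omega\in H^{0}(\Omega^{1}_{S})$.
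\end{lemma}
\begin{proof}
Write $\alpha_{*}\omega_{S}=\cO_{A}\oplus\cM$, and let $\cE$ be the derived dual
of $\cM$. Since $V^{1}(S)$ is finite, $\cM$ is M-regular, with $\chi(\cM)=1$. By
\cite{CH} and \cite[Section 4]{DJZ}, the transform of $\cE$ is
$L\otimes\cI_{Z}[-2]$ with $L$ ample and $Z$ finite, and
$d-1=\chi(L)-{\rm length}(Z)$. By Grothendieck--Riemann--Roch
$2c_{1}(\cM)=\alpha_{*}K_{S}$. The transform preserves $c_{1}^{2}$, so
$(\alpha_{*}K_{S})^{2}=4L^{2}=8\chi(L)$.

The origin is not in $Z$, because $H^{1}(A,\cE)=0$. Let $\eta\neq0$ and
$k=h^{1}(\eta)=k_{-\eta}$; then $h^{2}(\eta)=k+1$. By \cite[Theorem 3.2]{GL},
near $\eta$ the transform is the complex
$H^{1}(\eta)\otimes\cO\rightarrow H^{2}(\eta)\otimes\cO$ whose differential at
$v\in H^{1}(\cO_{S})$ is the cup product with $v$. By the Hilbert--Burch theorem,
$\cI_{Z}$ is minimally generated at $\eta$ by $k+1$ forms of degree $k$ in two
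variables. So it is the $k$-th power of the maximal ideal, and $Z$ has length
$z$. The cup product is injective for $v\neq0$, and complex conjugation gives the
last assertion.
\end{proof}

\begin{lemma}\label{numbers}
If $a$ is general and $X=X_{a}$, then $X$ is connected, $q(X)=2$, and
$$
h^{2,0}(X)^{-}=z+1,\qquad b_{2}(X)^{-}=(e-8)d+4N+8.
$$
\end{lemma}
\begin{proof}
The complex $R\Gamma(X,\cO_{X})$ is the fiber at $a$ of the convolution
$(\cO_{A}\oplus\cE)*(\cO_{A}\oplus\cE)$. The summand $\cO_{A}*\cO_{A}$ contributes
$R\Gamma(A,\cO_{A})$, and each mixed summand contributes $R\Gamma(A,\cE)=\C[-2]$.
The transform turns convolution into tensor product \cite{Mu}. Hence $\cE*\cE$
contributes the cohomology of
$L^{2}\otimes\cI_{Z}\otimes^{\mathbf L}\cI_{Z}[-2]$ twisted by a flat line bundle.
We have ${\rm Tor}_{1}(\cI_{Z},\cI_{Z})={\rm Tor}_{3}(\cO_{Z},\cO_{Z})=0$, so this
contribution lies in degrees $\geq2$. Its Euler characteristic is $4N-2z$.
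Therefore $X$ is connected, $H^{1}(X,\C)$ is pulled back from $A$ by
$\alpha p_{1}$, and $p_{g}(X)=3+4N-2z$. In particular $\sigma$ acts on $H^{1}(X,\C)$
as $-1$.

The fixed points of $\sigma$ on $X$ are the $16d$ points $(x,x)$ with
$2\alpha(x)=a$. By the holomorphic Lefschetz formula, the trace of $\sigma$ on
$H^{2}(\cO_{X})$ is $4d-3$. So $2h^{2,0}(X)^{-}=6+4N-2z-4d=2z+2$.

The normal bundle of $X$ is trivial, hence
$$c_{2}(X)=c_{2}(S\times S)\cdot X=2de+(\alpha_{*}K_{S})^{2}=2de+8N$$
and $b_{2}(X)=2de+8N+6$. By the topological Lefschetz formula
\begin{equation}\label{trace}
{\rm tr}\,(\sigma\mid H^{2}(X,\C))=16d-10,
\end{equation}
and the value of $b_{2}(X)^{-}$ follows.
\end{proof}

We now write down all the anti-invariant $2$-forms. Let $\C_{\eta}$ be the
unitary local system of $\eta$. Since
$p_{1}^{*}\C_{\eta}\otimes p_{2}^{*}\C_{\eta}=\mu^{*}\C_{\eta}$, on the open set $U$
of regular values of $\mu$ there are morphisms of local systems
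\begin{align*}
\varphi_{0}&:\ker\big(\alpha_{*}:H^{2}(S,\C)\rightarrow H^{2}(A,\C)\big)
\rightarrow(R^{2}\mu_{*}\C)^{-},\\
\varphi_{\eta}&:{\rm Sym}^{2}H^{0}(\Omega^{1}_{S}\otimes\eta)\otimes\C_{\eta}
\rightarrow(R^{2}\mu_{*}\C)^{-}\qquad(\eta\neq0),
\end{align*}
given by $\varphi_{0}(x)=p_{1}^{*}x-p_{2}^{*}x$ and
$\varphi_{\eta}(\theta\theta')=p_{1}^{*}\theta\wedge p_{2}^{*}\theta'+
p_{1}^{*}\theta'\wedge p_{2}^{*}\theta$. The source of $\varphi_{0}$ has dimension
$e$, and $h^{2,0}=1$.

\begin{lemma}\label{forms}
The direct sum of $\varphi_{0}$ and of all the $\varphi_{\eta}$ is injective.
\end{lemma}
\begin{proof}
The group $\pi_{1}(U)$ acts on the sources by distinct characters, so we may
treat them one at a time. For $\varphi_{0}$ it is enough to note that
$\varphi_{0}(x)\cdot\varphi_{0}(x')=2d\,x\cdot x'$.

Let $\zeta_{1},\zeta_{2}$ be linear coordinates on $A$, and let
$l_{i}:H^{0}(\Omega^{1}_{S}\otimes\eta)\rightarrow H^{0}(K_{S}\otimes\eta)$ be the
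wedge product with $d\zeta_{i}$. On $X_{a}$ we have
$p_{2}^{*}d\zeta_{i}=-p_{1}^{*}d\zeta_{i}$. So a tensor $\vartheta$ gives the zero
form on all the fibers only if
$(l_{1}\otimes l_{2}-l_{2}\otimes l_{1})\vartheta=0$. By \ref{fourier}, every
nonzero member of the pencil $\langle l_{1},l_{2}\rangle$ is an injection
$\C^{k}\rightarrow\C^{k+1}$, where $k=k_{\eta}$. By Kronecker's normal form,
$l_{i}$ is the multiplication by $\xi_{i}$ on forms of degree $k-1$ in two
variables $\xi_{1},\xi_{2}$. Then $l_{1}\otimes l_{2}-l_{2}\otimes l_{1}$ is the
multiplication by $\xi_{1}\xi_{2}'-\xi_{2}\xi_{1}'$, which is injective.
\end{proof}

By \ref{numbers} and \ref{forms}, the forms just described span
$H^{2,0}(X_{a})^{-}$. This subspace is therefore flat. The monodromy preserves a
lattice and a positive definite form, so it is finite.

Let $H$ be the span of the images of $\varphi_{0}$ and of the $\varphi_{\eta}$,
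together with their conjugates; it has dimension $e+2z$. Its orthogonal complement
$Q$ in $H^{2}(X_{a},{\mathbb R})^{-}$ has type $(1,1)$. It is negative definite,
being orthogonal to a $\sigma$-invariant ample class, and
$$
\dim Q=(e-8)d+4N+8-e-2z=(8-K_{S}^{2})(d-1)+2z.
$$
The generators of $H$ are restrictions of classes on $S\times S$ with local
coefficients. They vanish on any cycle contained in a small ball of $S\times S$.
So the anti-invariant vanishing cycles lie in $Q$, and theorem [1] is proved.

\section{Proof of theorem [2]}

From now on $K_{S}^{2}=8$, $R$ is smooth and $B=\alpha(R)$ is not symmetric. As
$R$ is smooth, $d\alpha$ has rank $1$ at every point of $R$. Its image defines a
morphism $\gamma:R\rightarrow\Pl={\mathbb P}(T_{0}A)$.

\begin{lemma}\label{gauss}
The curve $R$ is irreducible and ample, of genus $9$. The map $\alpha$ and the set
$V^{1}(S)$ are finite, $\gamma$ has degree $4$, $R\rightarrow B$ is birational,
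and $N\geq5$.
\end{lemma}
\begin{proof}
A canonical curve of $S$ is connected, so $R$ is irreducible of genus $9$. A curve
contracted by $\alpha$ lies in $R$, and $R^{2}>0$; so $\alpha$ is finite and
$K_{S}$ is ample. By \cite{Be}, a positive dimensional component of $V^{1}(S)$
comes from a fibration over a curve of genus $\geq2$, or from a fibration over an
elliptic curve with a multiple fiber. The first is impossible because $q=2$ and
$\alpha$ is surjective. The second is impossible because the multiple fiber would
be supported on $R$.

If $\gamma$ were constant, $B$ would be an elliptic curve and $R$ would lie in a
fiber of a fibration. So $\gamma$ is finite. Its fibers are the zero schemes of
the $1$-forms, hence $\deg\gamma=c_{2}(S)=4$. The map $\gamma$ factors through the
Gauss map of the normalization of $B$. If $R\rightarrow B$ were not birational,
this Gauss map would have degree $2$. The sum of the two points of a fiber would
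be constant in $A$, and $B$ would be symmetric.

The $1$-forms cut on $R$ a pencil in $|K_{R}|$ with $16-4=12$ base points. A base
point of multiplicity $j$ gives a branch of $B$ of multiplicity $j+1$, whose
$\delta$-invariant is at least $j$. So $4N+1=p_{a}(B)\geq9+12$.
\end{proof}

\begin{center}{\bf The curve of pairs}\end{center}

Write $R\times_{\Pl}R=\Delta\cup\widetilde\Gamma$, where $\Delta$ is the diagonal,
and let $\Gamma\subset{\rm Sym}^{2}R$ be the image of $\widetilde\Gamma$. It is a
reduced curve, of degree $6$ over $\Pl$. Define $\beta:\Gamma\rightarrow A$ by
$\beta(x+y)=\alpha(x)+\alpha(y)$, and put $D=\beta(\Gamma)$.

\begin{lemma}\label{pairs}
$i)$ $\Gamma$ is connected and $p_{a}(\Gamma)=19$.

\noindent $ii)$ $\beta$ is finite and birational onto $D$, and $D^{2}=32N$.

\noindent $iii)$ $\pi_{1}(\Gamma)\rightarrow\pi_{1}(A)$ is surjective.
\end{lemma}
\begin{proof}
Let $x_{1},\dots,x_{4}$ be a general fiber of $\gamma$. Join $x_{j}$ and $x_{k}$ by
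an edge if they come together along some path ending at a branch point. This graph
is connected, because the local monodromies generate a transitive group.

$i)$ If $x_{j}$ and $x_{k}$ are joined, then $x_{i}+x_{j}$ and $x_{i}+x_{k}$ lie in
the same connected component of $\Gamma$. So $\Gamma$ is connected. On $R\times R$
we have $\widetilde\Gamma\equiv4f_{1}+4f_{2}-\Delta$, where $f_{1},f_{2}$ are the
fibers of the projections. Hence $\widetilde\Gamma^{2}=0$,
$K_{R\times R}\cdot\widetilde\Gamma=96$ and $\Delta\cdot\widetilde\Gamma=24$, and
$2p_{a}(\Gamma)-2=(96-24)/2=36$.

$ii)$ A component of $\Gamma$ contracted to $a$ would give $B=a-B$. So $\beta$ is
finite, and the tangent direction of $D$ at a general point $\beta(x+y)$ is
$\gamma(x)$. Two distinct pairs over a general point of $D$ therefore lie in the
same fiber of $\gamma$. They cannot share a point, since $R\rightarrow B$ is
birational. They cannot be complementary, since $\sum\alpha(x_{i})$ is constant and
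$\beta$ is finite. Thus $\beta$ is birational. For a Hermitian form and four
vectors with sum zero, $\sum_{i<j}|v_{i}+v_{j}|^{2}=2\sum_{i}|v_{i}|^{2}$. Apply
this to the derivatives of the $\alpha(x_{i})$ and integrate over $\Pl$. We get
$D\equiv2B$, so $D^{2}=32N$.

$iii)$ Let $\cL$ be a rank one local system on $A$ such that $\beta^{*}\cL$ has a
nonzero flat section. We must show that $\cL$ is trivial. The section gives
elements $q_{ij}\in\cL_{x_{i}}\otimes\cL_{x_{j}}$. If $x_{2}$ and $x_{3}$ come
together along a path, and we use it to identify $\cL_{x_{2}}$ with $\cL_{x_{3}}$,
then $q_{12}=q_{13}$ and $q_{24}=q_{34}$. Since the graph is connected, it follows
that $q_{12}q_{34}=q_{13}q_{24}=q_{14}q_{23}$. So $q_{ij}=v_{i}v_{j}$ with
$v_{i}\in\cL_{x_{i}}$, unique up to a common sign, and $v_{j}=v_{k}$ whenever
$x_{j}$ and $x_{k}$ come together. Hence no local monodromy changes the sign, and
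the $v_{i}$ define a flat section of $\cL$ on $R$. As $R$ is ample,
$\pi_{1}(R)\rightarrow\pi_{1}(A)$ is surjective, and $\cL$ is trivial.
\end{proof}

\begin{center}{\bf Vanishing cycles}\end{center}

The critical locus of $\mu$ is $\Delta\cup\widetilde\Gamma$. It is finite over $A$,
so every $X_{a}$ has isolated singularities. We use the Morse lemma with
parameters and the Thom--Sebastiani and Picard--Lefschetz formulas as in
\cite{AGV}.

Let $(x,y)$ be a critical point. Choose linear coordinates $\zeta_{1},\zeta_{2}$ on
$A$ such that $\alpha^{*}d\zeta_{2}$ vanishes at $x$ and $y$. In suitable local
coordinates $\alpha=(s,f(s,u))$ near $x$ and $\alpha=(s',g(s',v))$ near $y$. Then
$R=\{f_{u}=0\}$ and $\gamma=f_{s}$ near $x$, and
$$
\mu=(t,F),\qquad t=s+s',\qquad F=f(s,u)+g(t-s,v).
$$

{\it First case: $x\neq y$.} Since $R$ is smooth, $(f_{us},f_{uu})$ and
$(g_{vs'},g_{vv})$ are nonzero at the origin. So the Hessian of $F$ in $(s,u,v)$
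has rank at least $2$: the rows of $u$ and $v$ are independent unless
$f_{uu}=g_{vv}=0$, and then the minor of $(s,u)$ is $-f_{us}^{2}\neq0$. After a
change of coordinates which preserves $t$,
$$
F=u^{2}+v^{2}+h(t,w).
$$
The critical scheme is $R\times_{\Pl}R$, so the germ of $\Gamma$ at $x+y$ is
$\{h_{w}=0\}$, and $\beta=(t,h)$ on it. If $h(0,w)$ has order $m$, the Milnor
lattice is $A_{m-1}$. Its roots $\delta=e_{i}-e_{j}$ are indexed by pairs of
solutions $w_{i},w_{j}$ of $h(t,w)=\zeta_{2}$. The Milnor fiber at $(y,x)$ is
disjoint from this one and carries the classes $\sigma\delta$.

{\it Second case: $x=y$ and $f_{uu}\neq0$.} We may assume that
$f=g=u^{2}+\phi(s)$. Put $w=(s-s')^{2}$. Then $(t,w)$ are coordinates on
${\rm Sym}^{2}R$, and
$$
F=u^{2}+v^{2}+h(t,w),\qquad h=\phi(s)+\phi(s'),\qquad
4h_{w}=\frac{\phi'(s)-\phi'(s')}{s-s'}.
$$
Again $\Gamma=\{h_{w}=0\}$ and $\beta=(t,h)$. If $h(0,w)$ has order $m$, the Milnor
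lattice is $A_{2m-1}$, with symbols $e_{\pm i}$ for the values $\pm\sqrt{w_{i}}$ of
$s-s'$. The exchange of $u$ and $v$ reverses the circle $u^{2}+v^{2}=1$, so
$\sigma e_{i}=-e_{-i}$. For $\delta=e_{i}-e_{j}$ we get
$\delta-\sigma\delta=(e_{i}+e_{-i})-(e_{j}+e_{-j})$. At a general point of $\Delta$
we have $m=1$, and the vanishing cycle $e_{1}-e_{-1}$ is $\sigma$-invariant.

If $x=y$ and $f_{uu}=0$, then $R$ is tangent to $\partial_{u}$ and
$d\gamma(\partial_{u})=f_{su}\neq0$, so $2x\notin\Gamma$. There are finitely many
such points, since $R$ is not contracted. In the same way $h_{ww}$ vanishes on no
component of $\Gamma$.

An invariant vanishing cycle is orthogonal to $H^{2}(X_{a})^{-}$. So
$H^{2}(X_{a},{\mathbb Q})^{-}$ extends to a local system on $A\setminus D$. Over a
general point of $D$ the fiber has exactly two nodes outside the diagonal, with
vanishing cycles $\delta$ and $\sigma\delta$. The class
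$\lambda=\delta-\sigma\delta$ has $\lambda^{2}=-4$, and a meridian acts on an
anti-invariant class $x$ by the reflection
$x\mapsto x+\frac{1}{2}(x\cdot\lambda)\lambda$.

\begin{definition}
We denote by $\Phi\subset H^{2}(X_{a},{\mathbb Q})^{-}$ the set of all the classes
$\pm\lambda$, transported along all paths, and by $G$ the group of permutations of
$\Phi$ induced by $\pi_{1}(A\setminus D)$.
\end{definition}

\begin{lemma}\label{local}
Let $a_{0}\in A$. For every $c\in\beta^{-1}(a_{0})$ there is a finite germ
$$\psi_{c}:(\C^{2},0)\rightarrow(A,a_{0}),\qquad(t,w)\mapsto(t,h(t,w)),$$
of degree $m_{c}\geq2$, whose ramification curve is the germ of $\Gamma$ at $c$.
These germs give pairwise orthogonal systems $A_{m_{c}-1}\subset\Phi$. The local
fundamental group of $A\setminus D$ at $a_{0}$ acts on $\Phi$ through the product
$\prod{\mathcal S}_{m_{c}}$ of their Weyl groups, by the monodromy of the covers
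$\psi_{c}$, and it maps onto this product.
\end{lemma}
\begin{proof}
The germs and the subsystems were constructed above. Distinct points $c$ have
disjoint Milnor fibers. The local fundamental group is generated by meridians.
Since $\beta$ is birational, a meridian exchanges two points $w_{i},w_{j}$ of a
single $\psi_{c}$, and it acts by the reflection in the corresponding class
$\delta-\sigma\delta$. Each cover $\psi_{c}$ is connected, so these transpositions
generate the product.
\end{proof}

\begin{proposition}\label{roots}
$\Phi$ is an irreducible simply laced root system of rank $\rho\leq2z$.
\end{proposition}
\begin{proof}
By theorem [1], $\Phi$ consists of integral classes of square $-4$ in a negative
definite space of dimension $2z$. The products
$\lambda\cdot\lambda'=2\delta\cdot\lambda'$ are even, and $\Phi$ is stable under its
own reflections. So it is a simply laced root system of rank at most $2z$.

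The reflections preserve each irreducible component of $\Phi$. Hence the
components form the fiber of an \'etale cover $A'\rightarrow A$. Sending
$c\in\Gamma$ to the component which contains $A_{m_{c}-1}$ lifts $\beta$ to $A'$,
and by the definition of $\Phi$ the lift meets every connected component of $A'$.
Now \ref{pairs} $i)$ and $iii)$ give $A'=A$.
\end{proof}

\begin{center}{\bf The Galois cover}\end{center}

Let $\pi:Y\rightarrow A$ be the normal Galois cover with group $G$. For a
reflection $r$ of $\Phi$, let $F_{r}\subset Y$ be its fixed locus.

By \ref{local}, $Y$ is locally the scheme of orderings $w_{1},\dots,w_{m_{c}}$ of
the fibers of all the $\psi_{c}$. Indeed this scheme is a complete intersection
with the right monodromy. It is smooth over a general point of $D$, so it is
normal. In particular $F_{r}$ is a reduced Cartier divisor, with local equation
$w_{1}=w_{2}$, and
$$K_{Y}=\sum F_{r},\qquad\pi^{*}D=2\sum F_{r}.$$
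The rule $(t,w_{1},\dots)\mapsto(t,w_{1})$ defines a morphism
$F_{r}\rightarrow\Gamma$. Locally it is the scheme of orderings of the remaining
points, so it is finite and flat. Its degree $n$ does not depend on $r$, because the
reflections are conjugate. Put $M_{rr'}=F_{r}\cdot F_{r'}/n$.

\begin{lemma}\label{matrix}
For every $r$ we have $M_{rr}=-12$. The sum of the $M_{rr'}$ over the reflections
$r'$ which do not commute with $r$ is $60$. The sum over the reflections $r'\neq r$
which commute with $r$ is $16N-48$.
\end{lemma}
\begin{proof}
Call these two sums $\Sigma_{1}$ and $\Sigma_{2}$. On $\Gamma$ the sheaf
$\omega_{\Gamma}$ is locally generated by $dt/h_{ww}$, while $d\zeta_{1}=dt$ and
$d\zeta_{2}=h_{t}dt$. So the $1$-forms of $A$ generate $\omega_{\Gamma}(-\kappa)$,
where $\kappa=\{h_{ww}=0\}$, and they define the map $\Gamma\rightarrow\Pl$ of
degree $6$. Hence $\deg\kappa=36-6=30$. On $\{w_{1}=w_{2}\}$ the function
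$h_{ww}(t,w_{1})$ is a unit times $\prod_{j\geq3}(w_{1}-w_{j})$. The transpositions
which do not commute with $(12)$ are the $(1j)$ and the $(2j)$. Thus
$\Sigma_{1}=2\deg\kappa=60$.

The different of $F_{r}\rightarrow\Gamma$ is the product of the Vandermonde
determinants of the remaining points. It is cut out by the $F_{r'}$ with $r'\neq r$
commuting with $r$. So $\deg\omega_{F_{r}}=n(36+\Sigma_{2})$. By adjunction it is
also $n(2M_{rr}+\Sigma_{1}+\Sigma_{2})$, which gives $M_{rr}=-12$. Finally
$M_{rr}+\Sigma_{1}+\Sigma_{2}=D^{2}/2=16N$ by the projection formula.
\end{proof}

Since $N\geq5$, there are commuting reflections, and $\Phi$ is neither $A_{1}$ nor
$A_{2}$.

\begin{proposition}\label{bound}
$N$ satisfies the bound in the last column of the following table.
$$
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}\hline
$\Phi$&$b_{1}$&$b_{2}$&$N\leq$\\\hline
$A_{\nu-1}$, $D_{\nu}$ $(\nu\geq4)$&$\frac{1}{\nu-2}$&$\frac{2}{(\nu-2)(\nu-3)}$&
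$\frac{3}{8}(\nu^{2}-1)$\\\hline
$E_{6}$&$1/5$&$1/5$&$10$\\\hline
$E_{7}$&$1/8$&$1/10$&$15$\\\hline
$E_{8}$&$1/14$&$1/21$&$24$\\\hline
\end{tabular}
$$
\end{proposition}
\begin{proof}
We first find a positive semidefinite matrix $(P_{rr'})$ with zero row sums such
that $P_{rr}=1$, $P_{rr'}=-b_{1}$ if $r$ and $r'$ do not commute, and
$P_{rr'}\geq b_{2}$ if they do.

For $A_{\nu-1}$, take the orthogonal projector onto the functions $x_{ij}$ on pairs
with $\sum_{j}x_{ij}=0$ for all $i$, rescaled to have diagonal $1$. These equations
and the invariance under ${\mathcal S}_{\nu}$ give the entries $-b_{1}$ and $b_{2}$.
For $D_{\nu}$, pull back the same matrix by $\pm\varepsilon_{i}\pm\varepsilon_{j}
\mapsto\{i,j\}$.

For $E_{\rho}$, take the rescaled projector onto the functions with
$\sum x_{r}\,\lambda_{r}\otimes\lambda_{r}=0$, where $\lambda_{r}$ is a root of $r$.
This space is nonzero, since there are more than $\rho(\rho+1)/2$ reflections. Its
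elements satisfy $\sum x_{r}=0$ and $4x_{r}+\sum' x_{r'}=0$, where the last sum
runs over the $r'$ which do not commute with $r$. For $\rho=6,7,8$ there are
$20,32,56$ such $r'$, and $15,30,63$ others different from $r$. The Weyl group is
transitive on each kind of pair, so we get the values in the table.

If $\sum x_{r}=0$, the divisor $\sum x_{r}F_{r}$ is orthogonal to the pull-back of
an ample class of $A$. By the Hodge index theorem its square is $\leq0$. Hence
${\rm tr}(MP)\leq0$. Since $M_{rr'}\geq0$ for $r\neq r'$, \ref{matrix} gives
$$
-12-60\,b_{1}+(16N-48)\,b_{2}\leq0,
$$
which is the stated bound.
\end{proof}

Every bound in the table is at most $\frac{3}{8}\rho(\rho+2)$. With \ref{gauss} and
\ref{roots} we obtain $5\leq N\leq\frac{3}{8}\rho(\rho+2)\leq\frac{3}{2}z(z+1)$,
and theorem [2] is proved.

\section{Root systems of type $A$ and ball quotients}

We keep the assumptions of the previous section.

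\begin{proposition}\label{ball}
If $\Phi=A_{\rho}$, there is a finite cover $T\rightarrow A$ of degree $\rho+1$,
branched along $D$, such that $T$ is a smooth ball quotient with $K_{T}^{2}=18$ and
$c_{2}(T)=6$.
\end{proposition}
\begin{proof}
We have $G\subset{\rm Aut}(A_{\rho})={\mathcal S}_{\rho+1}\times\{\pm1\}$, and $G$
contains the first factor. Let $T\rightarrow A$ be the connected normal cover given
by the action of $G$ on $\rho+1$ letters. Pairwise orthogonal subsystems
$A_{m_{c}-1}$ of $A_{\rho}$ correspond to disjoint sets of $m_{c}$ letters. So, by
\ref{local}, $T$ is locally over $A$ the disjoint union of the germs $\psi_{c}$ and
of some unramified sheets.

Therefore $T$ is smooth, and its ramification divisor is a canonical curve
isomorphic to $\Gamma$. By adjunction $K_{T}^{2}=p_{a}(\Gamma)-1=18$. The zero
scheme on $T$ of a general $1$-form of $A$ is a fiber of $\Gamma\rightarrow\Pl$, so
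$c_{2}(T)=6$. Being finite over $A$, the surface $T$ contains no rational curve, and
$K_{T}$ is ample. Since $K_{T}^{2}=3c_{2}(T)$, it is a ball quotient by \cite{Ya}.
\end{proof}

\begin{proposition}\label{rigid}
If $\Phi=A_{\rho}$, then $S$ is an isolated point of its moduli space.
\end{proposition}
\begin{proof}
Let $S_{\tau}$ be a deformation of $S$ over a small disc. The assumptions of
theorem [2] are open, so we get families $A_{\tau}$, $B_{\tau}$, $D_{\tau}$. The
local normal forms hold with $\tau$ as a further parameter. So, near each point of
$A_{0}$, the monodromy of $H^{2}(X)^{-}$ on the total space of the family
$A_{\tau}\setminus D_{\tau}$ is still generated by the reflections of the subsystems
$A_{m_{c}-1}\subset\Phi$. It follows that $\Phi$, and with it the cover $T$, extends
over a smaller disc. The extended cover is given locally by the maps
$(\tau,t,w)\mapsto(\tau,t,h(\tau,t,w))$, so it is a smooth family
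$T_{\tau}\rightarrow A_{\tau}$ with branch curves $D_{\tau}$.

By \cite{CV}, $T_{\tau}\simeq T$. The Abelian variety ${\rm Alb}(T)$ has countably
many quotients, so the pairs $(A_{\tau},D_{\tau})$ fall into countably many
isomorphism classes. The six points of $D$ with a given general tangent direction
are the $\beta_{ij}=\alpha(x_{i})+\alpha(x_{j})$, and
$2\alpha(x_{1})=\beta_{12}+\beta_{13}-\beta_{23}$. So $D$ leaves finitely many
possibilities for $B$, and $B$ leaves finitely many for the cover $S$ of degree $d$.
The image of the disc in the moduli space is thus countable, hence a point.
\end{proof}

\begin{center}{\bf Odd Albanese degree}\end{center}

Assume now that $d$ is odd and that $H_{1}(S,\Z)$ has no $2$-torsion. Let $X=X_{a}$
be a general fiber and $\Lambda=H^{2}(X,\Z_{(2)})$.

\begin{lemma}\label{divisible}
$H^{1}(X,\F)=H^{1}(A,\F)$, and $\Lambda$ is free. Let $v\in\Lambda$ lie in the
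rational span of $\Phi$. If $v$ is monodromy invariant modulo $2$ and has even
intersection with every vanishing cycle, then $v\in2\Lambda$.
\end{lemma}
\begin{proof}
The Milnor fibers of $\mu$ are wedges of $2$-spheres, and their homology is
generated by the vanishing cycles of the nearby nodes. So $R^{1}\mu_{*}\F$ is
locally constant, and the global sections of $R^{2}\mu_{*}\F$ are the invariant
classes of $H^{2}(X,\F)$ which are zero on all the vanishing cycles.

Pulling back to the universal cover of $A$, we get $H^{1}(X,\F)={\rm Hom}(\Pi,\F)$,
where $\Pi$ is the kernel of $\pi_{1}(S\times S)\rightarrow\pi_{1}(A)$. Let $J$ be
the kernel of $\pi_{1}(S)\rightarrow\pi_{1}(A)$. With coefficients in $\F$, the map
$\alpha^{*}$ is bijective on $H^{1}$ and injective on $H^{2}$. By the five term
sequence, $J$ has no nonzero $\pi_{1}(S)$-invariant homomorphism to $\F$. So every
homomorphism $\Pi\rightarrow\F$ factors through $\Pi/(J\times J)=\pi_{1}(A)$. This
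proves the first assertion, and shows that $H^{*}(X,\Z)$ has no $2$-torsion.

Since $d^{2}$ is odd, $R\mu_{*}\F$ is the direct sum of the analogous complex for
the addition map $A\times A\rightarrow A$ and of a second complex, which by the
above lies in degrees $\geq2$. Hence every global section of $R^{2}\mu_{*}\F$ comes
from $H^{2}(S\times S,\F)$. Thus $v$ is congruent modulo $2$ to an element of the
image $C$ of $H^{2}(S\times S,\Z_{(2)})$. Now $C$ is the orthogonal sum of
$p_{1}^{*}\alpha^{*}H^{2}(A)$, $p_{1}^{*}\ker\alpha_{*}$ and $p_{2}^{*}\ker\alpha_{*}$,
and each summand is unimodular over $\Z_{(2)}$ because $d$ is odd. As $v$ is
orthogonal to $C$, it lies in $2\Lambda$.
\end{proof}

\begin{lemma}\label{even}
The product of any two anti-invariant classes of $\Lambda$ is even.
\end{lemma}
\begin{proof}
As a module over $\langle\sigma\rangle$, $\Lambda$ is the sum of a free module, of
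$t_{+}$ trivial modules and of $t_{-}$ sign modules. By (\ref{trace}),
$t_{+}-t_{-}=16d-10$.

The map $\alpha p_{1}:X\rightarrow A$ has odd degree and is equivariant for the
involution $x\mapsto a-x$. By \ref{divisible} and Poincar\'e duality, it is
bijective on $H^{j}(\,\cdot\,,\F)$ for $j\neq2$. The Borel spectral sequence of $A$
degenerates, and the equivariant cohomology of $A$ injects into that of its $16$
fixed points \cite[Chapter VII]{Br}. These are images of fixed points of $X$, so it
injects into the equivariant cohomology of $X$ as well. In the spectral sequence of
$X$, the rows $j\neq2$ therefore consist of permanent cycles, and no differential
hits the rows $0$ and $1$. So it degenerates too. By the localization theorem, the
Tate cohomology of $\langle\sigma\rangle$ in $H^{*}(X,\F)$ has dimension $16d$ in
each degree. That is, $10+t_{+}+t_{-}=16d$.

Hence $t_{-}=0$, and every anti-invariant class has the form $x-\sigma x$. Its
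product with an anti-invariant class $x'$ is $2x\cdot x'$.
\end{proof}

\begin{proposition}\label{notD}
If $d$ is odd and $H_{1}(S,\Z)$ has no $2$-torsion, then $\Phi$ is not $D_{\nu}$
with $\nu\geq5$.
\end{proposition}
\begin{proof}
Suppose that $\Phi=\{\pm\varepsilon_{i}\pm\varepsilon_{j}\}$, where the
$\varepsilon_{i}$ are orthogonal rational classes of square $-2$. Since $\nu\geq5$,
the monodromy acts on them by signed permutations. An anti-invariant class $v$ is
orthogonal to the invariant vanishing cycles, and
$v\cdot\delta=\frac{1}{2}v\cdot(\delta-\sigma\delta)$ for the others.

The class $v=2\varepsilon_{1}$ is in $\Lambda$, is invariant modulo $2$, and has
product $0$ or $\pm4$ with every root. By \ref{divisible}, all the
$\varepsilon_{i}$ are in $\Lambda$. Then $v=\sum\varepsilon_{i}$ has the same three
properties, so $v/2\in\Lambda$. But $(v/2)\cdot\varepsilon_{1}=-1$, against
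\ref{even}.
\end{proof}

Suppose finally that $d\geq23$, so that $N\geq22+z$. By \ref{bound}, $\Phi$ is not
$D_{4}$, $E_{6}$ or $E_{7}$. It is not $E_{8}$ either, since then $z\geq4$ and
$N\geq26$. By \ref{notD} it has type $A$. Together with \ref{ball} and \ref{rigid},
this proves theorem [3].

\end{document}
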